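\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\caln}{{\cal N}}
\newcommand{\calo}{{\cal O}}
\newcommand{\calq}{{\cal Q}}
\newcommand{\calr}{{\cal R}}
\newcommand{\cals}{{\cal S}}
\newcommand{\calt}{{\cal T}}
\newcommand{\Tr}{{\rm Tr}}
\newenvironment{result}{\begin{quote}\itshape}{\end{quote}}

\title{\bf Dilution, squeezing, and complete entanglement transfer from a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the interactions of nonviolent unitarization remove all the entanglement of a black hole, in the qubit models where this question was raised. First it is shown that scrambling of the interior does not suffice at any fixed coupling. With a decay rate $g$ per Hawking emission time, the mean entanglement after $N$ emissions is at least $(N-g)\ln2/(1+g)$. Next the smallest entanglement allowed by any internal evolution is found, for a general interaction with fresh exterior modes and a general schedule of infalling qubits. This gives a sharp threshold, which is $g\simeq2.489$ in the continuum limit. Below it an extensive remnant is unavoidable. Above it, an evolution that squeezes the occupied states leaves an entropy independent of the initial size of the black hole, and gives an S-matrix that is unitary to any desired accuracy in operator norm. Interactions among the qubits awaiting transfer, such as particle decays, do not affect this conclusion. The longest allowed latency time is also found, as is the exact tradeoff between coupling and extra flux for evolution that conserves energy.
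\end{abstract}

\section{Introduction}

Take a box of thermal radiation with a small leak, and let one of its walls recede at a steady speed, so that each newly uncovered slice of the box arrives with its own share of quanta. The leak removes quanta at a rate proportional to their density. The density therefore settles where loss balances supply, and since the volume keeps growing, so does the entropy in the box.

Enlarging the leak lowers the density, but does not stop this growth. To empty the box one needs a piston, which keeps the contents pressed against the opening. Even then, the opening must exceed some minimum size if it is to keep up with the supply.

The interior of an evaporating black hole (BH) of radius $R$ resembles this box. In each time $\sim R$ it gains a new degree of freedom, the partner of a Hawking quantum\cite{Hawk}, entangled with the exterior. Unitarity requires that this entanglement eventually be removed\cite{Page}, and small corrections to the pair creation cannot do this\cite{Mathur}. Nonviolent unitarization\cite{SGmodels,NVU} supplies a leak, in the form of interactions between the BH state and soft modes of its atmosphere.

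Giddings\cite{Comp} formulated this proposal in a qubit model, and compared it with the nonisometric models of \cite{AEHPV}. In that model the partners are mixed by internal evolution after a latency time, and one internal qubit couples to the exterior. Fermi's Golden rule gives a transition rate $\sim1/R$, and this is taken as an estimate of the rate of entanglement transfer. The estimate rests on a conjecture\cite{NVU,GiRo}, and is still presented as a heuristic in the later review \cite{SGrev}. Ref.~\cite{Comp} ends by asking whether the transfer is complete when the BH disappears, and suggests that something like a squeezing of the interior may be needed.

Complete transfer is known in models where an internal qubit is moved to the exterior with certainty\cite{SGmodels,GiSh,Avery,OsPa}. The emptied qubit can then be dropped from the description. An interaction of generic strength, however, empties a qubit only with some amplitude. The qubit remains entangled with the exterior, and cannot be dropped.

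This paper answers the completeness question for such interactions. The model with scrambling behaves like the box without a piston: its entanglement grows at least linearly, for every fixed coupling. So the transition rate does not by itself determine the transfer rate. Squeezing cures this exactly when the coupling exceeds a threshold, and the remaining entropy is then bounded independently of the initial size of the BH.

The threshold is set by the largest entropy reduction in one use of a quantum channel. This quantity is known to be additive\cite{DJKR}, and to give the asymptotic rate at which work can be extracted from a channel\cite{NaGP,FBB}. The use of reversible compression together with a dissipating qubit is the idea of algorithmic cooling\cite{Cool,Fridge}. An asymptotic rate still allows a remnant whose entropy diverges with the initial mass, however. The new results here are the obstruction for scrambling, the bounded remainder for arbitrary inputs and arrival times, and their consequences for latency, the S-matrix and the energy flux.

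The next section describes the model. Section three derives the obstruction. Section four finds the optimal transfer, first in a solvable example and then in general. Section five returns to the comparison with nonisometric evolution, and discusses what extends beyond qubits.

\section{Qubit evolution with a finite interaction: overview}
\label{Model}

\subsection{Hawking evolution}

Following \cite{Comp}, time is divided into steps $n=1,\ldots,N$, where $N$ is of order the initial Bekenstein-Hawking entropy. Each step creates a pair in the state
\beq\label{pair}
\frac{1}{\sqrt2}\left(|\hat0\rangle|0\rangle+|\hat1\rangle|1\rangle\right)\ ,
\eeq
with hats denoting the interior. The free hamiltonian is
\beq
H_0=\omega_0\sum_i\left(\psi_i^\dagger\psi_i-\hat\psi_i^\dagger\hat\psi_i\right)\ ,
\eeq
where $\omega_0\sim1/R$, and $\psi_i^\dagger$, $\hat\psi_i^\dagger$ are qubit raising operators. Each step lasts a time equal to the current radius. If the couplings scale as $1/R$, the acceleration of the evaporation thus only changes the conversion from steps to time.

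A new partner is at first {\it latent}, meaning that the corrections to Hawking evolution do not act on it. Later it becomes {\it active}, and the same holds for qubits of infalling matter. The active interior also contains some qubits that are present from the start, in a fixed pure state. One of these, $\calq_0$, couples to the exterior, and we call it the port. Let $S_n$ be the von Neumann entropy of the active interior after step $n$, and $S_{bh}$ that of the whole interior. Including a reference system for the infalling matter, the total state is pure, so these entropies measure entanglement.

\subsection{Transfer interactions}

The basic energy-conserving interaction of \cite{Comp} is
\beq\label{HI}
\Delta H_I=\gamma\,\hat\psi_0^\dagger\psi^\dagger+h.c.
\eeq
We take $\psi^\dagger$ to excite an exterior mode that starts in its vacuum, interacts for a time $\tau$, and then leaves. We call this a pulse. It acts as
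\beq\label{decay}
|\hat0\rangle|0\rangle\rightarrow\sqrt{1-\eta}\,|\hat0\rangle|0\rangle-i\sqrt\eta\,|\hat1\rangle|1\rangle\quad,\quad
|\hat1\rangle|0\rangle\rightarrow|\hat1\rangle|0\rangle\ ,
\eeq
with $\eta=\sin^2\gamma\tau$. We refer to $|\hat0\rangle$ as a {\it hole} and to $|\hat1\rangle$ as {\it inert}. A hole at the port decays with probability $\eta$, emitting an extra quantum of energy $\omega_0$. There are $m$ pulses per step, and the strength of the interaction is measured by
\beq
g=m\eta\ .
\eeq
Our results hold at finite $m$ and $\eta$. Formulas simplify in the continuum limit, $m\rightarrow\infty$ at fixed $g$, where $\Gamma=g/R$ is the Golden rule decay rate of a hole.

A general pulse is any unitary acting on a finite-dimensional port and on fresh exterior modes, that is, modes uncorrelated with the interior. Its effect on the interior is a quantum channel $\caln$ on the port. A pulse could also act on the Hawking qubit of \eqref{pair}. We then include the pair creation in the pulse, and count the partner as part of the output of $\caln$. Unless this case is mentioned explicitly, the pulses act on other modes, and each latent partner simply adds $\ln2$ to $S_{bh}$.

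The internal hamiltonian $\Delta H_{bh}$ acts between pulses, and generates a unitary on the active interior. The question is what different choices of these unitaries can achieve.

We will use strong subadditivity\cite{LiRu} in the following forms, with $S(Q|X)=S(QX)-S(X)$. Conditioning on more systems lowers $S(Q|X)$. Conditional entropy is concave in the state. A channel acting on $Q$ cannot increase the conditional mutual information $S(Q|X)-S(Q|XY)$. Finally, weak monotonicity states that $S(Q|X)+S(Q|Y)\geq0$ for disjoint $X$ and $Y$. The binary entropy is $h(q)=-q\ln q-(1-q)\ln(1-q)$.

\section{Scrambling and dilution}
\label{Dilute}

\subsection{An entropy inequality}

If the active qubits are well mixed, the port is a typical one of them, and one expects it to carry only its share of the entanglement. This expectation can be made precise for arbitrary states.

\begin{result}
Let $\rho$ be a state of $K$ qubits $Q_1,\ldots,Q_K$ and a further system $L$, and let $\caln_i$ be a channel acting on $Q_i$. Then
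\beq\label{ineq}
\frac1K\sum_{i=1}^KS(\caln_i\rho)\geq\left(1-\frac\kappa K\right)S(\rho)\ .
\eeq
Here $\kappa=1$ for general channels, and $\kappa=\eta$ for the decay \eqref{decay}.
\end{result}

To show this, let $X_i=Q_1\cdots Q_{i-1}$ and $Y_i=Q_{i+1}\cdots Q_KL$, and denote the output of the channel by $Q_i'$. Monotonicity of conditional mutual information gives
\beq
S(\rho)-S(\caln_i\rho)=S(Q_i|X_iY_i)-S(Q_i'|X_iY_i)\leq S(Q_i|X_i)-S(Q_i'|X_i)\ ,
\eeq
and likewise with $Y_i$ in place of $X_i$ on the right. Averaging the two inequalities,
\beq\label{ei}
S(\rho)-S(\caln_i\rho)\leq e_i-e_i'\quad,\quad e_i=\tfrac12\left[S(Q_i|X_i)+S(Q_i|Y_i)\right]\ ,
\eeq
where $e_i'$ is the same expression for $Q_i'$. This average is familiar from the monogamy of squashed entanglement\cite{ChWi,KoWi}. The sums over $i$ telescope, and
\beq\label{esum}
\sum_ie_i=\tfrac12\left[S(Q_1\cdots Q_K)+S(\rho)-S(L)\right]\leq S(\rho)
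\eeq
by the Araki-Lieb inequality. Weak monotonicity gives $e_i'\geq0$, which proves \eqref{ineq} with $\kappa=1$.

For the decay we need the stronger statement $e_i'\geq(1-\eta)e_i$. It follows from
\beq\label{epi}
S(Q'|X)\geq(1-\eta)S(Q|X)\ ,
\eeq
a qubit analog of the conditional entropy power inequality\cite{DPT}. To derive \eqref{epi}, map $Q$ isometrically into $k$ qubits, sending the inert state to $k$ inert qubits and the hole to the symmetric state with one hole. Let $\varphi(j)$ be the entropy of the first $j$ of these qubits, conditioned on $X$. By permutation symmetry, $\varphi(j+1)-\varphi(j)$ is the entropy of one qubit conditioned on $X$ and $j$ others, so it is nonincreasing in $j$. Thus $\varphi$ is concave. Since $\varphi(0)=0$ and $\varphi(k)=S(Q|X)$, we have $\varphi(j)\geq(j/k)S(Q|X)$. Up to an isometry, the first $j$ qubits are the output of \eqref{decay} with $1-\eta=j/k$. This gives \eqref{epi} for rational $\eta$, and continuity gives it for all $\eta$. Then \eqref{ei} and \eqref{esum} yield \eqref{ineq} with $\kappa=\eta$.

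\subsection{Growth of entanglement}

We say that the internal evolution {\it scrambles} if, before each pulse, a unitary $U$ on the active qubits is drawn independently from an ensemble invariant under $U\rightarrow\pi U$, for every permutation $\pi$ of those qubits. Examples are Haar-random unitaries, unitaries that are Haar-random within each eigenspace of $H_0$, and arbitrary circuits followed by a random relabeling. This makes precise the assumption in \cite{Comp} that the interaction acts on a generic mixed interior. Entropies are computed for each realization, and a bar denotes their average.

\begin{result}
Suppose that each partner becomes active a fixed number $\Delta N$ of steps after its creation, that the internal evolution scrambles, and that the interaction is \eqref{decay}, with strength at most $g$ in every step. Then after $N$ steps
\beq\label{nogo}
\overline{S}_{bh}\geq\frac{N-g}{1+g}\,\ln2\ .
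\eeq
For general pulses on a qubit port the same bound holds, with $g$ replaced by $m$.
\end{result}

Indeed, replacing $U$ by $\pi U$, with $\pi$ uniformly random, shows that each pulse acts on a uniformly random one of the $K$ active qubits. By \eqref{ineq}, it multiplies the mean entropy by at least $1-\kappa/K$. Let $s_n$ be the mean entropy of the active interior at the end of the step in which the $n$th partner is activated. In that step $K\geq n$, and $(1-\kappa/K)^m\geq1-g/n$. So for $n\geq g$,
\beq\label{rec}
s_n\geq\left(1-\frac gn\right)(s_{n-1}+\ln2)\ .
\eeq
We claim that $s_n\geq(n-g)\ln2/(1+g)$. This is trivial for $n\leq g$. If it holds for $n-1$, the last factor in \eqref{rec} is at least $n\ln2/(1+g)$, and so it holds for $n$. Adding the entropy of the latent partners gives \eqref{nogo}.

The coefficient in \eqref{nogo} cannot be improved in general. For $\eta=1$ and $U$ a random permutation, each pulse resets a random qubit. Then $s_n=(1-1/K)^m(s_{n-1}+\ln2)$ exactly, and $s_n/n\rightarrow\ln2/(1+m)$.

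One can also see what the Golden rule estimate misses. If the scrambling conserves $H_0$, each pulse multiplies the mean number of holes by $1-\eta/K$, and each partner adds $1/2$ to it. The density of holes therefore tends to $1/(2+2g)$, as in the box of the introduction. The transition rate is then of order $1/R$, as estimated in \cite{Comp}. But it has this size only because a finite fraction of a growing number of qubits are holes.

By \eqref{nogo}, a remnant of bounded entropy would require $g$ to reach a value of order $N$, so that the coupling would have to depend on the initial size of the BH. Nor does the remnant decay quickly if the pulses continue. By \eqref{ineq}, halving its mean entropy takes at least of order $N/g$ further steps.

Two variants behave similarly. First, randomness is unnecessary if the interaction itself treats the qubits alike. Suppose each active qubit decays independently at rate $\Gamma/K$. The $\eta\rightarrow0$ limit of \eqref{ineq} gives $dS/dt\geq-\Gamma S/K$ for every $\Delta H_{bh}(t)$, and \eqref{rec} and \eqref{nogo} again follow. Second, suppose the pulses act on the Hawking qubits. We can apply \eqref{ineq} with $\kappa=1$, taking $L$ to be the latent partners. While the number of active qubits grows by one per step from $K_1$ to $K_2$, $\overline S_{bh}$ is multiplied by at least
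\beq
\prod_{K=K_1+1}^{K_2}\left(1-\frac1K\right)^m=\left(\frac{K_1}{K_2}\right)^m\ .
\eeq
So any extensive entanglement present midway through the evaporation leaves an extensive remnant.

Simply omitting the mixing does not help. If each partner spends one step at the port and is then set aside, the final entropy is $Nh\big((1-\eta)^m/2\big)$, which is extensive for every $\eta<1$.

\section{Squeezing and complete transfer}

\subsection{The maximal rate}

We next allow arbitrary internal unitaries. Let $Q$ be the port and $X$ the rest of the interior. A pulse cannot increase their mutual information, so
\beq\label{onepulse}
S(QX)-S(Q'X)\leq S(Q)-S(Q')\ .
\eeq
The entropy removed in one step is therefore at most
\beq\label{Fdef}
F=\sum_{\rm pulses}\ \max_\rho\left[S(\rho)-S(\caln(\rho))\right]\ ,
\eeq
where the sum is over the pulses of a step. This is the converse bound of \cite{DJKR,NaGP}.

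For the decay \eqref{decay}, $S(Q)-S(Q')$ is the entropy of the emitted mode conditioned on $Q'$. It is thus concave in $\rho$, and it is invariant under phase rotations of the port. Averaging over these shows that, if the port holds a hole with probability $q$, then
\beq\label{fdef}
S(Q)-S(Q')\leq f(q)\equiv h(q)-h\big((1-\eta)q\big)\ ,
\eeq
with equality for diagonal $\rho$. It also follows that $f$ is concave, and that $F=m\max_qf(q)$. In the continuum limit
\beq\label{cont}
mf(q)\rightarrow gq\ln\frac{1-q}{q}\quad,\quad F\rightarrow w\,g\ .
\eeq
Here $w\simeq0.2785$ solves $we^w=1/e$, and the maximum is at $q=w/(1+w)$. A similar maximization arises for two-level refrigerators\cite{Erd}.

\subsection{Stacks, and a solvable example}
\label{Stack}

Attaining $F$ requires holding the port at a fixed hole probability, however little entropy remains. For this purpose we store the interior state in a {\it stack}. Its basis states are binary strings $x$ of variable length $\ell$, as in variable-length quantum coding\cite{ScWe}. A string is recorded in a long row of qubits as $x10\cdots0$, where the bit $0$ is the inert state. Every operation below is an isometry on the states that can occur, and so extends to a unitary on the active interior. The number of qubits needed, all initially in a fixed state, is linear in $N$ and in the amount of infalling matter.

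Two facts will be useful. The first is that a bound on the length bounds the entropy. For $\theta>0$ and $\ell_*\geq0$,
\beq\label{tailS}
\big\langle e^{\theta(\ell-\ell_*)}\big\rangle\leq C_1\quad\Longrightarrow\quad S({\rm stack})\leq\left(\ell_*+\frac{2C_1}{\theta}\right)\ln2+\ln3\ .
\eeq
To see this, use $S(\rho)\leq-\Tr\rho\ln W+\ln\Tr W$, with $W=2^{-\ell_*-2\max(\ell-\ell_*,0)}$. There are $2^\ell$ strings of length $\ell$, so $\Tr W\leq\sum_\ell2^{-|\ell-\ell_*|}\leq3$. Also $\max(y,0)\leq e^{\theta y}/\theta$, which gives \eqref{tailS}.

The second is a standard drift estimate\cite{Hajek}. Let $X_r$ be a classical random process with increments of magnitude at most $b$. Suppose that the conditional mean increment is at most $-\delta<0$ whenever $X_r\geq x_0$. Since $e^y\leq1+y+y^2$ for $|y|\leq1$, for small enough $\theta>0$ we have
\beq\label{drift}
\big\langle e^{\theta X_{r+1}}\big\rangle\leq\left(1-\frac{\theta\delta}2\right)\big\langle e^{\theta X_r}\big\rangle+e^{\theta(x_0+b)}\ .
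\eeq
So $\langle e^{\theta X_r}\rangle$ is bounded uniformly in $r$.

Now consider a simple example. Use only strings of even length, and define for $u=0,1,\ldots$ the shell
\beq
{\cal H}_u=\big(\text{length }2u\big)\otimes|\hat1\rangle_0\ \oplus\ \big(\text{length }2u-2\big)\otimes|\hat0\rangle_0\ ,
\eeq
with the second term absent for $u=0$. Before each pulse, apply an independent Haar-random unitary within each shell. Every second step, append two partners to the stack. This maps ${\cal H}_u$ into ${\cal H}_{u+1}$.

After averaging over the unitaries, the state before a pulse is maximally mixed within each shell. For $u\geq1$ the port then holds a hole with probability $4^{u-1}/(4^u+4^{u-1})=1/5$. An emission takes the state to ${\cal H}_{u-1}$, and otherwise it stays in ${\cal H}_u$. So $u$ performs an exact random walk, whose drift per step, away from $u=0$, is
\beq\label{five}
\frac12-\frac g5\ .
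\eeq
For $g>5/2$, \eqref{drift} and \eqref{tailS} bound the entropy of the averaged state uniformly in time. By concavity they also bound $\overline S_n$.

This evolution is still random, and has the same interaction as that of Sec.~\ref{Dilute}. The difference is that it mixes states only within a shell, and the shell shrinks by a factor of four with each emission. It realizes the squeezing suggested in \cite{Comp}.

\subsection{General interactions}
\label{General}

Now let $a_n$ qubits become active at the start of step $n$. These may be partners or infalling matter, including the matter that formed the BH. Let $A_{n,j}=a_{n-j+1}+\cdots+a_n$ be the number of arrivals in the last $j$ steps, and define
\beq\label{Rdef}
\calr_n(F)=\max_{0\leq j\leq n}\left[A_{n,j}\ln2-jF\right]\ .
\eeq
This is the length of a queue served at rate $F$\cite{Lindley}. It also gives the least possible entanglement.

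\begin{result}
Fix the pulses of a step, with $F$ given by \eqref{Fdef}. If the arriving qubits are maximally mixed and uncorrelated with the active interior, every internal evolution has
\beq\label{lower}
S_n\geq\calr_n(F)\ .
\eeq
Conversely, for $0<\epsilon<F$ there is an internal evolution such that, for all $n\leq N$ and every state of the arriving qubits,
\beq\label{upper}
S_n\leq\calr_n(F-\epsilon)+C\ .
\eeq
The constant $C$ depends only on the pulses and on $\epsilon$.
\end{result}

The lower bound follows by starting from $S_{n-j}\geq0$. Each arrival adds $\ln2$, and by \eqref{onepulse} each step removes at most $F$.

For the upper bound, give each pulse its own input system, which is swapped into the port before the pulse and out of it afterwards. One step then applies the tensor product of the pulse channels, which we again call $\caln$. By continuity we can choose an input $\rho$ with rational eigenvalues $p_\alpha$ such that
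\beq
S(\rho)-S(\sigma)>F-\frac\epsilon4\quad,\quad\sigma=\caln(\rho)\ .
\eeq
Group the steps into rounds of $B$ steps, with all $Bp_\alpha$ integers, and introduce a buffer holding $B$ input systems. Let $\calt$ be the subspace of the buffer spanned by products of eigenvectors of $\rho$ in which each $\alpha$ occurs exactly $Bp_\alpha$ times. Stirling's formula gives $\ln\dim\calt=BS(\rho)-\calo(\ln B)$. With $k=\lfloor\log_2\dim\calt\rfloor-1$, each binary string of length at most $k$ can be assigned its own basis vector of $\calt$.

The projector onto $\calt$ is bounded by a multiple of $\rho^{\otimes B}$. So $\caln^{\otimes B}$ maps states on $\calt$ into the support of $\sigma^{\otimes B}$. Label the product eigenvectors in this support by $z$, with eigenvalues $\sigma_z$. By Kraft's inequality there are binary codewords of lengths $c(z)=\lceil-\log_2\sigma_z\rceil$, none of which is a suffix of another. A round consists of three operations.
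\begin{enumerate}
\item {\it Load.} Remove the last $k$ bits of the stack, or all of them if there are fewer. Write them into the buffer as the corresponding vector of $\calt$.
\item {\it Expose.} Feed the buffer to the port during the $B$ steps. Meanwhile append arriving qubits to the stack.
\item {\it Unload.} Append to the stack the codeword for the buffer state $z$, and return the buffer to its initial state.
\end{enumerate}
Loading and unloading are one-to-one on basis states, the latter because of the suffix condition, and so define isometries.

We need a bound on $c$ that holds whatever was loaded. In any state on $\calt$, the average of the $B$ single-system density matrices is exactly $\rho$. This is because $\sum_i(|\alpha\rangle\langle\beta|)_i$ equals $Bp_\alpha$ on $\calt$ if $\alpha=\beta$, and otherwise maps $\calt$ into its orthogonal complement. As an operator on the output, $c\leq1-\sum_i(\log_2\sigma)_i$. Hence every state on $\calt$ gives
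\beq\label{meanc}
\langle c\rangle\leq1+\frac{BS(\sigma)}{\ln2}\leq k-\frac{B(F-\epsilon/3)}{\ln2}\ ,
\eeq
where the last step holds once $B$ is large enough. Fix such a $B$. Then $c$ is bounded, and using $e^y\leq1+y+y^2$ we find, for small enough $\theta>0$,
\beq\label{expc}
\big\langle e^{\theta c}\big\rangle\leq\lambda e^{\theta k}\quad,\quad\lambda=\exp\left\{-\frac{\theta B(F-\epsilon/2)}{\ln2}\right\}\ .
\eeq

Since \eqref{expc} holds for all input states on $\calt$, it is an operator inequality there in the Heisenberg picture. It therefore remains valid when tensored with a positive operator on the stack, even if the stack and buffer are entangled. Let $Z_r=\langle e^{\theta\ell}\rangle$ after round $r$, with $Z_0=1$, and let $b_r$ qubits arrive in that round. Loading changes the length to $\max(\ell-k,0)$, and the rest of the round adds $b_r+c$. So
\beq\label{Zrec}
Z_r\leq e^{\theta b_r}\lambda e^{\theta k}\big\langle e^{\theta\max(\ell-k,0)}\big\rangle_{r-1}\leq e^{\theta b_r}\lambda\left(Z_{r-1}+e^{\theta k}\right)\ .
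\eeq
At step $n=rB+b$, with $0\leq b<B$, the length exceeds its value after round $r$ by at most $A_{n,b}$. Iterating \eqref{Zrec} then gives
\beq\label{Zsum}
\big\langle e^{\theta\ell}\big\rangle\leq2e^{\theta k}\sum_{i=0}^r\lambda^i\,e^{\theta A_{n,iB+b}}\ .
\eeq
Set $\ell_*=\calr_n(F-\epsilon)/\ln2$. By the definition \eqref{Rdef},
\beq
A_{n,iB+b}\leq\ell_*+\frac{(i+1)B(F-\epsilon)}{\ln2}\ .
\eeq
So the $i$th term of \eqref{Zsum} is at most a constant times $e^{\theta\ell_*}e^{-i\theta B\epsilon/(2\ln2)}$. Summing the geometric series,
\beq\label{tail}
\big\langle e^{\theta(\ell-\ell_*)}\big\rangle\leq C_1\ ,
\eeq
with $C_1$ independent of $n$, of the $a_n$, and of the state. The buffer and port have bounded dimension, and all other active qubits outside the stack are in a fixed state. Thus \eqref{tailS} gives \eqref{upper}.

Only the length of the stack entered these estimates. One may therefore also scramble the stack between rounds, by any unitary that preserves $\ell$.

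If the pulses act on the Hawking qubits, their output contains partners that stay latent for $\Delta N$ steps. In that case use $D=1+\lceil\Delta N/B\rceil$ stacks in rotation, each with its own buffer, and unload each just before its next turn. Deal the other arrivals out to the stacks cyclically. Each stack is served once every $DB$ steps, and receives at most $A_{n,j}/D+1$ arrivals in the last $j$ steps. So each obeys \eqref{tail} with $\ell_*/D$ in place of $\ell_*$. By subadditivity, \eqref{upper} holds with a constant proportional to $D$.

\subsection{Threshold, latency, and the S-matrix}
\label{Smat}

With one partner activated in each step, $\calr_N(F)=N\max(\ln2-F,0)$. So an extensive remnant is unavoidable if $F<\ln2$, while a bounded one is attainable if $F>\ln2$. For the interaction \eqref{HI} in the continuum limit, the threshold is
\beq\label{thresh}
\Gamma R=\frac{\ln2}{w}\simeq2.489\ .
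\eeq
The example of Sec.~\ref{Stack} comes within half a percent of this value.

Transfer need not begin early. If all partners stay latent until some step, and are activated promptly thereafter, $S_{bh}$ first rises with slope $\ln2$. For $F>\ln2$ it can then fall, with slope arbitrarily close to $\ln2-F$, until it is of order one. This is a Page curve with the steepest possible decline.

We can also find how long the interior may be left undisturbed. Suppose that the partner created at step $N-j$ is activated at step $N-\lfloor\alpha j\rfloor$, with $0<\alpha\leq1$. The number activated in the last $i$ steps is at most $i/\alpha+1$, and is at least $i/\alpha$ if $i\leq\alpha N$. If $\alpha>\ln2/F$, then $\calr_N(F-\epsilon)\leq\ln2$ for small $\epsilon$. If $\alpha<\ln2/F$, then $\calr_N(F)$ is extensive. The latency can therefore be any fraction of the remaining lifetime that is less than
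\beq
1-\frac{\ln2}{F}\ ,
\eeq
and cannot be any fraction greater than this.

For the interaction \eqref{HI}, the bounded remainder can then be removed as well.

\begin{result}
Suppose that all interior qubits are active by step $N$, and that $\calr_N(F-\epsilon)$ is bounded independently of $N$. Then for small $\delta$, a further $\calo(\ln^2\delta)$ steps of the interaction, a number independent of $N$, give a map $\cals$ from infalling matter to radiation with
\beq\label{Sunit}
\|\cals^\dagger\cals-1\|\leq\delta\ .
\eeq
\end{result}

By \eqref{tail}, the probability that $\ell>x$ at step $N$ is at most $C_2e^{-\theta x}$, for every input state. If $\ell\leq x$, all interior qubits are inert except for the first $x+1$ of the stack, the $mB$ of the buffer, and the port. Expose each of these qubits to $t$ pulses. Let $|\Omega\rangle$ be the state in which all interior qubits are inert. The probability of not ending in $|\Omega\rangle$ is at most
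\beq
C_2e^{-\theta x}+(x+2+mB)(1-\eta)^t\ .
\eeq
This is below $\delta$ for suitable $x$ and $t$ of order $\ln(1/\delta)$. The full evolution is an isometry $V$ from the matter states to those of the interior and radiation. With $\cals=\langle\Omega|V$, the expectation value of $1-\cals^\dagger\cals$ is the probability just bounded. Since that bound holds for every input, \eqref{Sunit} follows.

\subsection{Energy conservation and the extra flux}

The pair creation and the pulses \eqref{decay} conserve $H_0$, but so far the internal unitaries need not. We now impose this as well, and also fix the flux of extra quanta. Take one partner to be activated in each step, with no infalling matter.

\begin{result}
If the interaction \eqref{HI} emits on average $\nu$ quanta per step, then for every internal evolution
\beq\label{fluxlow}
S_N\geq N\left[\ln2-mf(\nu/g)\right]\ .
\eeq
Conversely, if $0<\nu<g$ and $mf(\nu/g)>\ln2$, there is an internal evolution commuting with $H_0$ for which $S_n$ is bounded independently of $n$ and $N$, and the mean number of extra quanta after $n$ steps is $\nu n+\calo(1)$.
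\end{result}

For the first statement, note that a pulse with hole probability $q$ emits $\eta q$ quanta on average. So the mean of $q$ over all pulses is $\nu/g$. Then \eqref{onepulse}, \eqref{fdef} and concavity of $f$ give \eqref{fluxlow}.

For the second, conserving $H_0$ means conserving the number of holes. Add to the interior a ladder\cite{Aberg}, which is a row of qubits whose first $J$ members are holes and whose others are inert. Any one-to-one map on the configurations of the other qubits conserves the number of holes if it is accompanied by a compensating shift of $J$. A ladder of length $\calo(N)$, initially half filled, has room for all the shifts below. The map may also depend on the total number of holes, since it acts within each sector of that number. After round $r$, define
\beq
d=(\text{number of active holes})-(\text{initial number})-\left(\tfrac12-\nu\right)rB\ .
\eeq

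By continuity we can choose a rational $q$ slightly above $\nu/g$, and a number $\beta$, such that
\beq\label{beta}
\frac{\ln2}{\nu}<\beta<\frac{mf(q)}{gq}\ .
\eeq
Use the rounds of Sec.~\ref{General}, with $\calt$ now spanned by the strings of $mB$ qubits that have exactly $qmB$ holes. We make two changes. The buffer is loaded only if $d\geq0$, and is otherwise left inert. Also, the completely inert output is given the codeword $0$, and a $1$ is appended to every other codeword. This preserves the suffix condition, and adds at most one to each length.

All internal operations now permute basis states. The interior density matrix stays diagonal, and evolves as a classical Markov chain. In one round the partners bring $B/2$ holes on average, and a loaded buffer emits $gqB$. The first inequality in \eqref{meanc} still holds, up to the extra bit. So the changes in a round obey
\beq
\begin{aligned}
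d<0:&\quad\langle\Delta d\rangle=\nu B\ ,&&\Delta\ell=B+1\ ,\\
d\geq0:&\quad\langle\Delta d\rangle=(\nu-gq)B\ ,&&\langle\Delta\ell\rangle\ln2\leq B\ln2-Bmf(q)+\calo(\ln B)\quad\text{if }\ell\geq k\ .
\end{aligned}
\eeq
Since $gq>\nu$, both $d$ and $-d$ have negative drift when they are positive.

Next consider $Y=\ell\ln2-\beta d$. If $Y\geq k\ln2$, then either $d<0$, or else $d\geq0$ and $\ell\geq k$. In the first case $\langle\Delta Y\rangle=B(\ln2-\beta\nu)+\ln2$. In the second,
\beq
\langle\Delta Y\rangle\leq B(\ln2-\beta\nu)-B\left[mf(q)-\beta gq\right]+\calo(\ln B)\ .
\eeq
By \eqref{beta}, both are negative for a large fixed $B$. All increments are bounded, so \eqref{drift} applies to $d$, $-d$ and $Y$. Thus $|d|$ and $\ell=(Y+\beta d)/\ln2$ have exponential tails, uniformly in time.

The level $J$ is determined by $d$ and the other registers. So the entropy after a round is at most that of the stack plus that of $d$, and both are bounded. During a round it changes by a bounded amount. The mean number of quanta emitted after $r$ rounds is $\nu rB-\langle d\rangle$, which completes the argument.

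When $|d|,\ell\leq x$, only $\calo(x)$ qubits of the stack and ladder are not in a fixed state. So the final stage of Sec.~\ref{Smat} also applies here, and uses only swaps, which conserve $H_0$.

In the continuum limit, the condition $mf(\nu/g)>\ln2$ becomes
\beq\label{trade}
\Gamma R>\nu\left(1+2^{1/\nu}\right)\ .
\eeq
The minimum of the right side is \eqref{thresh}, at $\nu\simeq0.54$, so energy conservation does not raise the threshold. For $\nu=1/2$ the extra flux equals the Hawking flux, the ladder is not drawn upon on average, and the threshold is exactly $5/2$. The extra flux can be made small, but only at an exponential cost in the coupling.

\section{Relation to nonisometric models, and beyond qubits}

These results sharpen the comparison made in \cite{Comp}. The nonisometric evolution of \cite{AEHPV} avoids dilution because its projections delete the partners. The price, as \cite{Comp} points out, is that it has null states, which interior processes such as particle decay might populate. Ref.~\cite{KiPr} argues that the resulting violations of unitarity are small for processes of limited complexity, and \cite{DeHi} instead modifies the holographic map.

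Nonviolent unitarization cannot delete the partners, and Sec.~\ref{Dilute} shows that this is a real obstacle. Above threshold, squeezing overcomes it unitarily. Moreover, \eqref{upper} and \eqref{Sunit} hold for every state of the arriving qubits. They are therefore unchanged by any unitary interactions among the latent qubits, including decays of infalling particles into outgoing interior modes. No restriction on complexity is needed.

The Golden rule also keeps a role, as an upper bound on the transfer rate, and this extends beyond pulsed couplings. Consider a finite-dimensional interior with arbitrary $\Delta H_{bh}(t)$, and take
\beq
\Delta H_I=\sum_aO_a\,\phi_a(t)\quad,\quad\|O_a\|\leq1\ .
\eeq
Here the $O_a$ are hermitian interior operators. The $\phi_a$ are hermitian smeared free bosonic fields, with the couplings absorbed into them, in a zero-mean Gaussian state that is initially uncorrelated with the interior. Define
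\beq
I=\int_0^Tdt\int_0^Tds\,\sum_{ab}\left|\langle\phi_a(t)\phi_b(s)\rangle\right|\ ,
\eeq
and let $\Lambda$ be the channel that evolves the interior for time $T$. Monotonicity of the relative entropy between $\rho$ and the identity gives\cite{Holevo}
\beq
S(\Lambda\rho)\geq S(\rho)-\ln\|\Lambda(1)\|\ .
\eeq
Expand $\Lambda(1)$ in the interaction picture, where the $O_a(t)$ still have norm at most one. Terms with $n$ vertices from the evolution operator and $n'$ from its adjoint have time-ordering weight $1/(n!\,n'!)$. These weights sum to $2^{2p}/(2p)!$ for $n+n'=2p$. There are $(2p)!/(2^pp!)$ Wick pairings, and each contributes at most $I^p$. So $\|\Lambda(1)\|\leq e^{2I}$. Including the $N$ partners from the start, as maximally mixed factors, we find
\beq
S_{bh}(T)\geq N\ln2-2I\ .
\eeq
For stationary, integrable correlators, $I/T$ is bounded by a constant quadratic in the couplings. So a minimum coupling is needed even when the field has memory and quanta can be reabsorbed. The constant in this bound is not claimed to be sharp.

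Several questions remain. The sharp results above assume that each exterior mode interacts once and then leaves, and they do not decide the borderline case $F=\ln2$. The internal evolutions of section four were constructed for their purpose, and are time dependent; nothing here shows that gravity produces them. The example of Sec.~\ref{Stack} does indicate what to look for, namely mixing confined to a set of states that shrinks by a fixed factor with each emission. A density of states $e^{S_{BH}(M)}$ has this property. It remains to be understood whether a more complete dynamics can also absorb the partners into such a set of states.

\end{document}
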